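\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Exact strong-disorder rates for quantum avalanches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At large disorder $W$, a Heisenberg chain weakly coupled to a bath at one end has a slowest relaxation rate proportional to $C_L/W^{2(L-1)}$. Sels [arXiv:2108.10796] found numerically that $C_L$ appears to grow factorially with the length $L$, and argued from this against many-body localization. I compute $C_L$ exactly, for every length and almost every sample, along with all the faster rates. I then prove that $C_L^{1/2L}$ converges in probability to a constant $k$. The growth is therefore exponential, and the leading-order avalanche threshold $W^\ast=2k$ is finite. It satisfies $5.5<W^\ast<34$, whereas its analog in the Anderson insulator never exceeds $e$. These results concern the strong-disorder limit and do not establish localization at fixed $W$.
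\end{abstract}

\maketitle

The fate of many-body localization (MBL) is believed to be decided by rare thermal regions. In the avalanche theory~\cite{DRH}, such a region keeps growing as long as it relaxes distant spins at a rate above its own level spacing. Morningstar et al.~\cite{Morningstar} turned this into a test for short chains: attach a Markovian bath to one end of $L$ spins and compare the slowest relaxation rate $\Gamma$ with $4^{-L}$.

Sels~\cite{Sels} applied the test to the random-field Heisenberg chain at weak bath coupling $\gamma$. The disorder needed to pass it rose beyond $W=20$ by $L=14$ and showed no sign of leveling off. He then examined the strong-disorder law
\begin{equation}
\Gamma\simeq\gamma\,C_L\,W^{-2(L-1)}
\label{eq:law}
\end{equation}
and set out two scenarios. In (i), $C_L\sim k^{2L}$ and the threshold is $W^\ast=2k$. In (ii), $\ln C_L\sim L\ln L$ and no finite threshold exists. His data favored (ii), and they required an unexplained $k>10$ if read according to (i). He supported (ii) by the almost factorial growth of nested commutators~\cite{Dymarsky}, leaving open whether that growth survives the energy denominators. Operator growth has since been used in further arguments against MBL~\cite{Weisse,Sirker}.

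There has also been much rigorous progress, building on Imbrie's construction~\cite{Imbrie}. Localization is proved on stretches free of resonances~\cite{DGHP}. For entire chains it is proved under an assumption of limited level attraction~\cite{DHH,Borgnia}, or for coupling distributions with many weak links~\cite{Borgnia}. To my knowledge, none of these works determines $C_L$ or bounds $k$.

Here I prove that scenario (i) holds. The approach is related to the forward approximation for integrals of motion of Ros, M\"uller and Scardicchio~\cite{Ros}. For the quantity in Eq.~\eqref{eq:law}, forward propagation in operator space turns out to be exact and to take place on a binary tree. The constant $C_L$ is then the partition function of a directed polymer. It differs from the standard polymer on a tree~\cite{DS} because all branches share the same $L$ random fields.

\emph{Method--}
Put $n=L-1$ and label the sites $0,\dots,n$, with the bath on site $n$. The Hamiltonian is
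\begin{align}
H&=\frac W2\sum_{j=0}^n u_jZ_j+\sum_{j=1}^n b_j,\\
b_j&=\tfrac14\left(X_{j-1}X_j+Y_{j-1}Y_j+\Delta Z_{j-1}Z_j\right),\nonumber
\end{align}
where the $u_j$ are independent and uniform on $[-1,1]$, and $|\Delta|\le1$. The Heisenberg chain has $\Delta=1$ and the Anderson insulator has $\Delta=0$. Following Ref.~\cite{Sels}, the weak-coupling rates are the nonzero eigenvalues of
\begin{equation}
M_{\alpha\beta}=\gamma\sum_{\sigma\in\{X_n,Y_n,Z_n\}}\left(\delta_{\alpha\beta}-|\langle\alpha|\sigma|\beta\rangle|^2\right),
\end{equation}
with $|\alpha\rangle$ the eigenstates of $H$. The smallest is $\Gamma$.

Give operators the norm $\|A\|^2=2^{-L}\,{\rm tr}\,A^\dagger A$, and let $e^\pm=(X\pm iY)/\sqrt2$. The strings of letters $\mathbb I,Z,e^+,e^-$, other than the identity, form an orthonormal basis of the traceless operators. The \emph{range} of a string is its last site with a letter other than $\mathbb I$, and $P_j$ projects on strings of range $j$. A string is \emph{diagonal} if it contains no $e^\pm$, and $Q$ projects on the off-diagonal strings.

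Since $\sum_\sigma(A-\sigma A\sigma)=4P_nA$, the rates are the min--max values of
\begin{equation}
4\gamma\,\|P_nA\|^2/\|A\|^2
\label{eq:ray}
\end{equation}
over traceless $A$ commuting with $H$. This variational form is due to Ha, Morningstar and Huse~\cite{Ha}.

Write $[H,\cdot\,]=W\Omega+\cV$, with $\cV=\sum_j[b_j,\cdot\,]$. Each string $x$ is an eigenvector of $\Omega$. Its \emph{frequency} $\omega(x)$ is the sum of $\pm u_j$ over its letters $e_j^\pm$. Almost surely $\omega(x)\ne0$ for all off-diagonal strings, which I assume from now on. Define $R=\Omega^{-1}Q$.

The map $\cV$ is self-adjoint and changes the range by at most one. Hence $\cV=B+\cV_0+B^\dagger$, where $B$ raises the range and $\cV_0$ preserves it. On strings of range $j-1$, only the bond $b_j$ contributes to $B$, and
\begin{align}
[b_j,Z_{j-1}]&=\tfrac12\left(e^-_{j-1}e^+_j-e^+_{j-1}e^-_j\right),\nonumber\\
[b_j,e^\pm_{j-1}]&=\pm\tfrac12\left(\Delta\,e^\pm_{j-1}Z_j-Z_{j-1}e^\pm_j\right).
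\label{eq:split}
\end{align}
So each string of range less than $n$ has two \emph{children}, both off-diagonal. The last two letters of a child determine its parent, so different strings have different children.

A line of descendants of $Z_0$ is described by a \emph{path} $c=(c_1,\dots,c_n)$. Here $c_j=\pm1$ if the $j$th descendant ends in $e^\pm$, and $c_j=0$ if it ends in $Z$. Starting from $c_0=0$, the allowed steps are
\begin{equation}
0\to\pm1,\qquad \pm1\to\pm1\ \text{(same sign)},\qquad \pm1\to0 .
\end{equation}
There are $2^n$ paths, and the frequencies along a path are
\begin{equation}
\omega_j=\sum_{i=1}^jc_i\,(u_i-u_{i-1}).
\end{equation}
With $\nu(c)$ the number of zeros among $c_1,\dots,c_n$, define $S_0=1$ and
\begin{equation}
S_n(u_0,\dots,u_n)=\sum_cw(c),\quad w(c)=\Delta^{2\nu(c)}\prod_{j=1}^n\omega_j^{-2}.
\label{eq:S}
\end{equation}
Equation~\eqref{eq:split} gives $\|(RB)^nZ_0\|^2=4^{-n}S_n$.

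The operator $(-RB/W)^nZ_0$ is the leading part of the farthest integral of motion that reaches the bath. It remains to show that mixing in other conserved operators cannot lower the rate. The accuracy will be measured by
\begin{equation}
\epsilon=\frac{2L\,4^n g^2}{W},\qquad g=1+\sum_{m=0}^n\|(RB)^mR\| ,
\label{eq:eps}
\end{equation}
where $g$ does not depend on $W$.

\emph{Results--}
The first result gives the whole relaxation spectrum. It is proved in Appendix A.

\begin{theorem}
Suppose $\epsilon\le1/2$. Then $H$ has simple spectrum and $M$ has $2^L-1$ nonzero eigenvalues. Up to factors in $[1-3\epsilon,1+3\epsilon]$, they are
\begin{equation}
\Gamma_j=\frac{4\gamma\,S_{n-j}(u_j,\dots,u_n)}{(2W)^{2(n-j)}},\qquad j=0,\dots,n,
\label{eq:rates}
\end{equation}
with $\Gamma_j$ repeated $2^j$ times. The smallest of these numbers is $\Gamma_0$. Moreover, $\E\,\epsilon^{1/8}\le5\,(L\,4^{9L}/W)^{1/8}$.
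\end{theorem}

Taking $W\to\infty$ proves Eq.~\eqref{eq:law} sample by sample, with
\begin{equation}
\boxed{\,C_L=4^{2-L}\,S_{L-1}\,}.
\label{eq:C}
\end{equation}
The limit can also be taken together with $L\to\infty$, since $\Gamma/\Gamma_0\to1$ in probability whenever $W\ge10^{6L}$. For three spins,
\begin{equation*}
C_3=\frac{1}{2(u_1-u_0)^2}\left[\frac1{(u_2-u_0)^2}+\frac{\Delta^2}{(u_1-u_0)^2}\right].
\end{equation*}
The last term shows what the interaction does. A step to $c_j=0$ leaves the frequency unchanged, so the same denominator occurs twice.

The second result decides between the two scenarios.

\begin{theorem}
Let $\Delta=1$. There is a nonrandom constant $W^\ast$, with $5.5<W^\ast<34$, such that
\begin{equation}
S_n^{1/2n}\to W^\ast,\qquad \big(\max_cw(c)\big)^{1/2n}\to W^\ast
\label{eq:limit}
\end{equation}
in probability. For every $n$ and every $x>0$,
\begin{equation}
\Prob\left(S_n>x\,34^{2n}\right)\le x^{-3/16}.
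\label{eq:tail}
\end{equation}
\end{theorem}

By Eq.~\eqref{eq:C}, $C_L^{1/2L}\to k=W^\ast/2$, with $2.75<k<17$. The same limit holds for any fixed percentile of $C_L$, including the 80th used in Ref.~\cite{Sels}. Since $4^L\Gamma_0=16\gamma S_n/W^{2n}$, the leading-order rate passes the avalanche test for $W>W^\ast$ and fails it for $W<W^\ast$, with probability tending to one.

The bound~\eqref{eq:tail} already excludes factorial growth, and it follows from a short fractional-moment estimate~\cite{AM}. By subadditivity,
\begin{equation*}
S_n^{3/16}\le\sum_c\prod_{j}|\omega_j|^{-3/8}.
\end{equation*}
If $c_j\ne0$, the field $u_j$ enters $\omega_j$ with coefficient $\pm1$ and is absent from all earlier frequencies. Integrate over these fields in decreasing order of $j$, using
\begin{equation}
\sup_y\E\,|u_j-y|^{-s}=\frac1{1-s},\qquad 0<s<1.
\label{eq:frac}
\end{equation}
A nonzero entry followed by a zero contributes at most $4$ for the two sites together. Any other nonzero entry contributes at most $8/5$. The sum $f_n$ of these bounds over paths with $c_1=+1$ obeys
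\begin{equation*}
f_n=\tfrac85f_{n-1}+8f_{n-2},\qquad f_0=\tfrac12,\quad f_1=\tfrac85 .
\end{equation*}
Induction gives $\E\,S_n^{3/16}\le2f_n\le(15/4)^n$. Since $(15/4)^8<34^3$, Markov's inequality yields Eq.~\eqref{eq:tail}. It also shows that the limit in Eq.~\eqref{eq:limit} is at most $(15/4)^{8/3}<34$. The existence of the limits and the lower bound are proved in Appendix B.

It is now clear why nested commutators give the wrong count. To cross $n$ bonds in $n$ steps, an operator must use each bond once and in order, and this produces only $2^n$ strings. The almost factorial number of other orderings enters $\Gamma$ at higher order in $1/W$ and never contributes to $C_L$.

The formula also explains why $k$ can be large. For $\Delta=0$ only two paths survive, and the analog of $W^\ast$ is at most $e$ (Appendix C). The interaction opens exponentially many paths, some of which meet a very small frequency and then divide by it twice. This raises the leading-order threshold by more than a factor of two. The second limit in Eq.~\eqref{eq:limit} says that a single path accounts for the full exponential growth. That is a leading-order counterpart of the dominant near-resonances seen numerically in Ref.~\cite{Ha}.

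Two limitations should be stated. First, the bounds on $k$ are not sharp. They are compatible with the numerical estimate $k>10$, but the lower bound does not reach it. Second, the error in Theorem 1 is controlled only for $W$ exponentially large in $L$. Thus $W^\ast$ is the threshold $2k$ of scenario (i), and I have not shown that it is a phase boundary. What is proved is that the strong-disorder prefactor is exponential, so it provides no argument against MBL.

\begin{thebibliography}{99}
\bibitem{DRH} W. De Roeck and F. Huveneers, Phys. Rev. B \textbf{95}, 155129 (2017).
\bibitem{Morningstar} A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz, and D. A. Huse, Phys. Rev. B \textbf{105}, 174205 (2022).
\bibitem{Sels} D. Sels, arXiv:2108.10796; Phys. Rev. B \textbf{106}, L020202 (2022).
\bibitem{Dymarsky} A. Avdoshkin and A. Dymarsky, Phys. Rev. Research \textbf{2}, 043234 (2020).
\bibitem{Weisse} A. Weisse, R. Gerstner, and J. Sirker, arXiv:2401.08031.
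\bibitem{Sirker} J. Sirker, arXiv:2606.07774.
\bibitem{Imbrie} J. Z. Imbrie, J. Stat. Phys. \textbf{163}, 998 (2016).
\bibitem{DGHP} W. De Roeck, L. Giacomin, F. Huveneers, and O. Pro\'sniak, arXiv:2408.04338.
\bibitem{DHH} W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.
\bibitem{Borgnia} D. S. Borgnia et al., arXiv:2612.43760.
\bibitem{Ros} V. Ros, M. M\"uller, and A. Scardicchio, Nucl. Phys. B \textbf{891}, 420 (2015).
\bibitem{DS} B. Derrida and H. Spohn, J. Stat. Phys. \textbf{51}, 817 (1988).
\bibitem{Ha} H. Ha, A. Morningstar, and D. A. Huse, Phys. Rev. Lett. \textbf{130}, 250405 (2023), and its Supplemental Material.
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).
\bibitem{KKLO} N. Karmarkar, R. M. Karp, G. S. Lueker, and A. M. Odlyzko, J. Appl. Probab. \textbf{23}, 626 (1986).
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, Sec. XV.5.
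\end{thebibliography}

\section*{Appendix A: Relaxation Spectrum}

This appendix proves Theorem 1. The eigenvalues of $b_j$ span an interval of length one, so $\|\cV\|\le n$ and $\|\cV_0\|\le n$. Equation~\eqref{eq:split} gives $\|B\|\le1$ and $QB=B$.

Let $A$ be traceless and commute with $H$. Then $QA=-R\cV A/W$, so
\begin{equation}
\|QA\|\le\epsilon\|A\|.
\label{eq:QA}
\end{equation}
Hence $A$ is determined by its coefficients $A_z$ on the $2^L-1$ diagonal strings $z$. The traceless conserved operators form a space of dimension at least $2^L-1$, with equality only when the spectrum is simple. So the spectrum is simple, and the $A_z$ are free coordinates on this space.

Rescale by range, $a=\sum_jW^jP_jA$, and let $a_{\rm d}=(1-Q)a$. The equation $Q[H,A]=0$ becomes
\begin{equation*}
(1+RB)\,a=a_{\rm d}-R\mathcal Ea,\qquad \mathcal E=\frac{\cV_0}W+\frac{B^\dagger}{W^2},
\end{equation*}
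where $\|\mathcal E\|\le L/W$. Since $RB$ raises the range, $1+RB$ has the inverse $G=\sum_{m=0}^n(-RB)^m$. By Eq.~\eqref{eq:eps}, $\|GR\|\le g-1$, and $G=1-GRB$ then gives $\|G\|\le g$. From $a=Ga_{\rm d}-GR\mathcal Ea$ and $gL/W\le1/2$ we obtain $\|a\|\le2g\|a_{\rm d}\|$. Substituting back,
\begin{equation}
\|a-Ga_{\rm d}\|\le\epsilon\,4^{-n}\|a_{\rm d}\|.
\label{eq:err}
\end{equation}

Let $z$ be a diagonal string of range $j=j(z)$. It ends in $Z_j$ and has zero frequency. So $P_nGz=(-RB)^{n-j}z$ satisfies
\begin{equation}
\|P_nGz\|^2=4^{-(n-j)}S_{n-j}(u_j,\dots,u_n)\ge16^{-n}.
\label{eq:Gz}
\end{equation}
The inequality comes from the path $c\equiv1$, whose frequencies are at most $2$ in modulus.

The vectors $P_nGz$ are mutually orthogonal. Indeed, if $j<n$, every string in $P_nGz$ has its first letter $e^\pm$ at site $j$ and agrees with $z$ before that site, which identifies $z$. If $j=n$, then $P_nGz=z$. It follows that $\|P_nGa_{\rm d}\|\ge4^{-n}\|a_{\rm d}\|$ and
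\begin{equation*}
4\gamma W^{-2n}\|P_nGa_{\rm d}\|^2=\sum_z\Gamma_{j(z)}|A_z|^2 .
\end{equation*}
By Eq.~\eqref{eq:err}, $W^n\|P_nA\|=\|P_na\|$ equals $\|P_nGa_{\rm d}\|$ up to a factor in $[1-\epsilon,1+\epsilon]$. By Eq.~\eqref{eq:QA}, $\sum_z|A_z|^2$ lies between $(1-\epsilon^2)\|A\|^2$ and $\|A\|^2$. The quotient~\eqref{eq:ray} therefore equals
\begin{equation*}
\sum_z\Gamma_{j(z)}|A_z|^2\Big/\sum_z|A_z|^2
\end{equation*}
up to a factor in $[1-3\epsilon,1+3\epsilon]$. There are $2^j$ diagonal strings of range $j$, so the min--max principle gives Eq.~\eqref{eq:rates}. For $j\ge1$, Eq.~\eqref{eq:Gz} and $\|G\|\le g$ give $\Gamma_0/\Gamma_j\le16^ng^2/W^2\le1$.

It remains to estimate $g$. Bounding a norm by the sum of the moduli of the matrix elements,
\begin{equation*}
\|(RB)^mR\|\le2^{-m}\sum_{x_0,\dots,x_m}\prod_{i=0}^m|\omega(x_i)|^{-1},
\end{equation*}
where $x_0$ is off-diagonal and each $x_i$ is a child of $x_{i-1}$. A child ending in $e^\pm$ brings a new field into the frequency. A child ending in $Z$ repeats its parent's frequency, and its own children end in $e^\pm$. Each frequency thus occurs at most twice, and Eq.~\eqref{eq:frac} gives
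\begin{equation*}
\E\prod_{i=0}^m|\omega(x_i)|^{-1/4}\le2^{(m+1)/2}.
\end{equation*}
There are $3\cdot4^j$ strings of range $j$, each with at most $2^m$ lines of descendants of length $m$. Hence
\begin{align*}
\E\,g^{1/4}&\le1+3\sqrt2\sum_{j=0}^n4^j\sum_{m=0}^{n-j}2^{5m/4}\\
&\le1+\frac{3\sqrt2\;4^n}{(1-2^{-5/4})(1-2^{-3/4})}\le5\cdot4^L .
\end{align*}
Inserting this in Eq.~\eqref{eq:eps} completes the proof.

\section*{Appendix B: Growth Rate}

This appendix completes the proof of Theorem 2. Set $\Delta=1$ and
\begin{equation*}
\kappa=\limsup_{n\to\infty}\frac{\E\ln S_n}{2n}.
\end{equation*}
Equation~\eqref{eq:tail} and $S_n\ge4^{-n}$ imply $\E(\ln S_n)^2=O(n^2)$.

Call a path \emph{closed} if it is empty or its last entry is zero. The frequencies of a closed path of length $j$ do not involve $u_j$. Appending $(\pm1,0)$ changes its final frequency $\omega$ to $\omega\pm d$, where $d=u_{j+1}-u_j$. The \emph{greedy} sign gives the modulus
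\begin{equation*}
\big||\omega|-|d|\big|\le\max(|\omega|,2).
\end{equation*}
Appending $(\pm1,\pm1,0)$ has the same final effect, with $d=u_{j+2}-u_j$. So a closed path with final $|\omega|\le5$ can be \emph{padded} by any number of sites greater than one. The result is again closed with final $|\omega|\le5$, and the new frequencies are at most $7$ in modulus.

For $0<\eta\le1$ define
\begin{equation*}
\cZ_n(s,\eta)=\sum_{c\ {\rm closed},\ |\omega_n|\le5}\ \prod_{j=1}^n(|\omega_j|+\eta)^{-s}.
\end{equation*}
I will use the Gibbs inequality: for positive weights $v(c)$ and any probability distribution $\pi$,
\begin{equation}
\ln\sum_cv(c)\ge\sum_c\pi(c)\ln\frac{v(c)}{\pi(c)}.
\label{eq:gibbs}
\end{equation}

The first lemma allows the frequency to be steered. Its proof is the second-moment argument familiar from random number partitioning~\cite{KKLO}.

\begin{lemma}
Let $d_1,\dots,d_t$ be independent copies of $u_1-u_0$. The probability that some signed sum $\sum_i\pm d_i$ lies in $E$ tends to one as $t\to\infty$, uniformly over Borel sets $E\subset[-7,7]$ of measure $|E|\ge2^{-t/2}$.
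\end{lemma}

\begin{proof}
A signed sum of $j$ terms has a density $p_j\le1/2$ that does not depend on the signs. The local limit theorem~\cite{Feller} applies because the characteristic function of $d_1$ is integrable. It shows that $\sqrt j\,p_j$ converges uniformly on $[-7,7]$ to a constant $\alpha>0$, and that $\sqrt j\sup p_j\to\alpha$. The number $N$ of signed sums in $E$ therefore satisfies
\begin{equation*}
\E N=(1+o(1))\,2^t\alpha|E|/\sqrt t\to\infty .
\end{equation*}
Two sign vectors differing in $j$ places, $0<j<t$, give the sum and difference of two independent variables with densities $p_{t-j}$ and $p_j$. Their joint density is at most $\frac12\sup p_j\sup p_{t-j}$. So
\begin{equation*}
\E N^2\le2\,\E N+2^t|E|^2\sum_{0<j<t}\binom tj\frac{\sup p_j\,\sup p_{t-j}}2 .
\end{equation*}
Indices with $|j-t/2|>t^{2/3}$ carry a fraction $o(1/t)$ of the binomial mass. For the others, the last factor is $(1+o(1))\alpha^2/t$. Hence $\E N^2\le(1+o(1))(\E N)^2$, and Chebyshev's inequality finishes the proof.
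\end{proof}

The second lemma joins independent blocks.

\begin{lemma}
For every $\kappa'<\kappa$ there is an $\eta>0$ such that $\Prob\big(\cZ_n(2,\eta)\ge e^{2\kappa'n}\big)\to1$.
\end{lemma}

\begin{proof}
Let $S_m^\circ$ be the part of $S_m$ with $|\omega_m|\le3$. I first show that
\begin{equation}
\E\ln S_m^\circ\ge\E\ln S_m-O(\ln m).
\label{eq:end}
\end{equation}
Let $T$ be the length of the longest progression $j,j+2,\dots$ in $\{1,\dots,m\}$ along which $|u_j-u_{j-1}|<1$. Then $\Prob(T\ge\ell)\le m(3/4)^\ell$, so $\E T=O(\ln m)$.

Take a path of length $j<m$ with $|\omega_j|\le3$. Close it if necessary and append greedy pairs, stopping at length $m$. The new frequencies are at most $3$ in modulus, and at most $2$ from the first pair with $|d|\ge1$ onward. This gives
\begin{equation*}
S_m^\circ\ge(4/9)^{2T+1}\,4^{-(m-j)}S_j^\circ .
\end{equation*}
Sorting all paths by the last $j\ge0$ with $|\omega_j|\le3$,
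\begin{equation*}
S_m\le\sum_{j=0}^m(2/9)^{m-j}S_j^\circ\le9\,(9/4)^{2T+1}S_m^\circ ,
\end{equation*}
which proves Eq.~\eqref{eq:end}.

Let $S_m^{\circ,\eta}$ be $S_m^\circ$ with each $|\omega_j|$ replaced by $|\omega_j|+\eta$. For given $m$, monotone convergence provides an $\eta$ with $\E\ln S_m^{\circ,\eta}\ge\E\ln S_m^\circ-1$. Put $t=\lfloor\sqrt m\rfloor$. I now draw a random path in blocks of $2t+m+2$ sites. Each block starts and ends with a closed path having final $|\omega|\le5$.

(a) Append $t$ pairs $(\pm1,0)$, with signs chosen by a fixed rule so that the final frequency obeys $|\omega|\le1/m$. By Lemma 1 this is possible with probability $1-o(1)$ as $m\to\infty$, uniformly in the past. The logarithm of the weight gained is at least $-O(t\ln t)$. If no such signs exist, pad the whole block instead, gaining at least $-O(m)$.

(b) Let $j$ be the site reached. Among the continuations of length $m$ with $c_{j+1}=+1$ and final modulus at most $3$, draw one with probability proportional to its $\eta$-regularized weight. The normalization is
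\begin{equation*}
\mathcal Y=\tfrac12\,S_m^{\circ,\eta}(u_j-\omega,u_{j+1},\dots,u_{j+m}).
\end{equation*}

(c) Close the path using two more sites. This changes the frequency by at most $2$.

The fields in $\mathcal Y$ are independent of $\omega$. The function $F=\ln S_m^{\circ,\eta}+m\ln16$ is nonnegative whenever its first argument lies in $[-2,2]$, as the path $c\equiv1$ shows. For unshifted fields, $\E F^2=O(m^2)$. Shifting $u_j$ by $\omega$ removes a set of probability at most $1/2m$ from its range. By Cauchy--Schwarz, this lowers $\E F$ by at most $O(\sqrt m)$.

Let $\Xi_i$ be the contribution of block $i$ to $\ln[v(c)/\pi(c)]$, where $v$ is the regularized weight and $\pi$ is the law of the path given the fields. Step (b) contributes exactly $\ln\mathcal Y$. Collecting the estimates,
\begin{equation*}
\E[\,\Xi_i\mid\text{earlier blocks}\,]\ge\E\ln S_m-o(m).
\end{equation*}
Fix $m$ so that the right side exceeds $2\kappa'(2t+m+2)$.

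Use as many blocks as fit in $n-2$ sites and pad the remainder. The $\Xi_i$ are bounded by a constant depending on $m$ and $\eta$. Their sum therefore differs from the sum of their conditional means by a martingale of variance $O(n)$. Averaging over the path at fixed fields does not increase this variance. Equation~\eqref{eq:gibbs} and Chebyshev's inequality give the claim.
\end{proof}

The third lemma converts a large number of paths into one small repeated denominator.

\begin{lemma}
Let $t=\lfloor\sqrt n\rfloor$ and $m=n-2t$. There is a random variable $\cZ'$ with the same law as $\cZ_m(\frac12,\frac1m)$ such that, with probability tending to one, the paths of length $n$ satisfy
\begin{equation*}
\max_cw(c)\ge(\cZ')^4\,e^{-O(\sqrt n\ln n)}.
\end{equation*}
\end{lemma}

\begin{proof}
Divide $[-1,1]$ into $m^3$ cells of width $\zeta=2/m^3$. For $j<m$, draw $u_j'$ uniformly from the cell containing $u_j$. Let $\cZ'$ be $\cZ_m(\frac12,\frac1m)$ evaluated at $u'$. For a closed path of length $m$, every frequency changes by at most $m\zeta\le1/m$ between $u'$ and $u$.

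The terms of $\cZ'$ lie between $(2m+1)^{-m/2}$ and $m^{m/2}$, so they fall into $O(m\ln m)$ dyadic classes. One class, determined by $u'$, has $K$ paths whose terms are all at least $v_0$, with
\begin{equation*}
Kv_0\ge\cZ'/O(m\ln m).
\end{equation*}
At the true fields, each of these paths has $w(c)\ge v_0^4$ and $|\omega_m(c)|\le6$.

The coefficients $c_j-c_{j+1}$ of $\omega_m$ determine a closed path. So for two distinct paths, $\omega_m(c)-\omega_m(c')$ is a nonzero integer combination of fields. Given $u'$, the fields are independent and uniform on their cells, and this difference has density at most $1/\zeta$.

Put $r=\zeta/K$ and consider the $K$ intervals of radius $r$ centered at the points $-\omega_m(c)$. The expected number of ordered overlapping pairs is at most $4rK^2/\zeta=4K$. With probability at least $1-4/m$ there are at most $mK$ such pairs. Cauchy--Schwarz, applied to the sum of the indicator functions, then shows that the union $E$ of the intervals has
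\begin{equation*}
|E|\ge\frac{(2rK)^2}{2r(K+mK)}=\frac{2\zeta}{m+1}.
\end{equation*}

The set $E$ is independent of $u_m,u_{m+1},\dots$. By Lemma 1, with probability tending to one, some path in the class can be extended by $t$ pairs $(\pm1,0)$ so that
\begin{equation*}
|\omega_{n-1}|=|\omega_n|\le r\le1/K .
\end{equation*}
The other new frequencies are at most $2t+6$ in modulus. The extended path has weight at least $(Kv_0)^4(2t+6)^{-4t}$.
\end{proof}

The last lemma supplies the numerical lower bound.

\begin{lemma}
$\displaystyle\liminf_{n\to\infty}\tfrac1n\,\E\ln\cZ_n(\tfrac12,\tfrac1n)\ge\tfrac{29}{40}+\tfrac{23}{120}\ln2$.
\end{lemma}

\begin{proof}
I apply Eq.~\eqref{eq:gibbs} to an explicit random path with $c_1=+1$. At a site with $c_j\ne0$, write $|\omega_j|=|u_j-y|=:\rho$, where $y=u_{j-1}-c_j\omega_{j-1}$ is known before $u_j$ is revealed. Initially $y=u_0$. If $c_{j+1}=c_j$, then $y$ is unchanged. If $c_{j+1}=0$, the next value is $y'=u_{j+1}\pm\rho$, with the sign set by the choice of $c_{j+2}$. The rule below keeps $|y|\le1$.

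Let $\xi$ be the conditional distribution function of $|u_j-y|$, evaluated at $\rho$. Then $\xi$ is uniform on $[0,1]$, independent of the past, and
\begin{equation}
\rho=\xi+(\xi+|y|-1)_+ .
\label{eq:rank}
\end{equation}
If $\xi>1/2$, take $c_{j+1}=c_j$. If $\xi\le1/2$, so that $\rho\le1$, toss a fair coin to choose between $c_{j+1}=c_j$ and $c_{j+1}=0$. After a zero, draw a fair sign for $y'$, and reverse it if $y'$ would leave $[-1,1]$. Both signs are admissible with conditional probability $1-\rho$. Make these decisions at all nonzero sites $j\le n-3$. Then keep the entry constant up to site $n-1$ and set $c_n=0$. The final factors contribute at least $-O(1)$ to Eq.~\eqref{eq:gibbs}.

Each decision inserts a zero with probability $1/4$, independently of the past. The expected number of decisions is therefore $4n/5+O(1)$.

Next I compare $|y|$ with a uniform variable. Let $y''$ be $u_{j+1}\pm\rho$, with the sign originally drawn, reduced modulo $2$ to $[-1,1]$. It is uniform and independent of the past, and $|y'|\le|y''|$. Indeed, if the drawn sign is $+$ and $u_{j+1}+\rho>1$, then
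\begin{equation*}
|y'|=|u_{j+1}-\rho|\le2-u_{j+1}-\rho=|y''|,
\end{equation*}
and the other case is symmetric. So at each decision, conditionally on which earlier decisions inserted zeros, $|y|$ is stochastically at most uniform on $[0,1]$. The same conditioning determines whether the decision occurs.

Given $\xi$ and $y$, the mean contribution of one decision to Eq.~\eqref{eq:gibbs} is
\begin{align*}
&-\tfrac12\ln(\rho+\tfrac1n)\\
&+\mathbf 1_{\xi\le1/2}\left[\ln2-\tfrac14\ln(\rho+\tfrac1n)+\tfrac12(1-\rho)\ln2\right].
\end{align*}
The bracket contains the entropy of the coin, the repeated denominator and the entropy of the sign. The whole expression decreases with $|y|$, so taking $|y|$ uniform gives a lower bound. In that case Eq.~\eqref{eq:rank} yields
\begin{align*}
\E[-\ln\rho\mid\xi]&=-\ln\xi-(2\ln2-1)\,\xi,\\
\E[\rho\mid\xi]&=\xi+\xi^2/2 .
\end{align*}
Integrating over $\xi$ and letting $n\to\infty$ by monotone convergence, the lower bound per decision tends to
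\begin{align*}
&\tfrac12\left(\tfrac32-\ln2\right)+\tfrac12\ln2+\tfrac14\left(\tfrac58+\tfrac14\ln2\right)+\tfrac{17}{96}\ln2\\
&\qquad=\tfrac{29}{32}+\tfrac{23}{96}\ln2 .
\end{align*}
Multiplying by $4/5$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $\kappa_n=(\ln S_n)/2n$, so that $\kappa_n\ge-\ln2$. Since $S_n\ge\cZ_n(2,\eta)$, Lemma 2 gives $\E(\kappa-\kappa_n)_+\to0$. By definition $\limsup\E\kappa_n=\kappa$, so $\E|\kappa_n-\kappa|\to0$. This is the first limit in Eq.~\eqref{eq:limit}, with $W^\ast=e^\kappa$.

For fixed $\eta$ and large $m$, subadditivity gives $\cZ_m(\frac12,\frac1m)^4\ge\cZ_m(2,\eta)$. Lemmas 2 and 3 then show that, for any $\kappa'<\kappa$, $\max_cw(c)\ge e^{2\kappa'n}$ with probability tending to one. Together with $\max_cw(c)\le S_n$, this proves the second limit.

Finally, Lemma 3 and the first limit imply that $(\ln\cZ')/m\le\kappa/2+o(1)$ in probability. The positive part of $(\ln\cZ')/m$ is uniformly integrable, because $\cZ_m(\frac12,\frac1m)\le2^mS_m^{1/4}$. Taking expectations and using Lemma 4,
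\begin{equation*}
\kappa\ge\tfrac{29}{20}+\tfrac{23}{60}\ln2>1.715>\ln5.5 .
\end{equation*}
The upper bound on $W^\ast$ and Eq.~\eqref{eq:tail} were proved in the main text.
\end{proof}

\section*{Appendix C: Anderson Insulator}

For $\Delta=0$, only the paths $c\equiv\pm1$ contribute to Eq.~\eqref{eq:S}. Thus $S_n=2\prod_{j=1}^n(u_j-u_0)^{-2}$, the usual single-particle locator product. By the law of large numbers, almost surely,
\begin{equation*}
S_n^{1/2n}\to\frac{e}{(1+u_0)^{(1+u_0)/2}\,(1-u_0)^{(1-u_0)/2}} .
\end{equation*}
The limit ranges from $e/2$ at the band edge to $e$ at the band center. The corresponding $k$ lies between $0.67$ and $1.36$, consistent with the nearly flat prefactor reported for free fermions in Ref.~\cite{Sels}. Theorem 2 shows that the interaction removes the dependence on $u_0$ and raises the limit above $2e$.

\end{document}
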